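# Unconditional lower bounds for state tracking in softmax transformers and state-space models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transformers and diagonal state-space models are believed to be unable to compose a long sequence of permutations. When precision grows with the input length $n$, this was known only under the conjecture $\mathsf{TC}^0\ne\mathsf{NC}^1$. We prove lower bounds that use no conjecture and hold on random inputs.

- No fixed softmax transformer with bounded positional encodings beats chance on the word problem of $A_5$, even with exact real arithmetic and a decision margin as small as $2^{-n^c}$.
- Softmax transformers with head dimension $o(\log n)$ and logarithmic logits and precision need depth $\Theta(\log n)$.
- Diagonal state-space models with $L$ layers need $\Theta(n^{1/L})$ bits of state.

A regular language has constant-depth diagonal models with $n^{o(1)}$ bits of state exactly when its syntactic monoid is solvable. The lower bounds come from a spectral gap that holds uniformly over all solvable groups of a given derived length.

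## 1. Introduction

Bergsträßer, Cotterell and Lin [4] show that hard-attention transformers can be exponentially smaller than recurrent networks and doubly exponentially smaller than automata. We study the converse question, for softmax attention. How large must a transformer be to simulate one fixed automaton on words of length $n$?

The central case is the *word problem* of a non-solvable group $G$, such as $A_5$ or $S_5$: given $x_1,\dots,x_n\in G$, output $x_1\cdots x_n$. A recurrent network of constant size solves it. It is the standard test of state tracking.

### Previous results

**Conditional bounds.** Log-precision transformers and diagonal state-space models lie in $\mathsf{TC}^0$ [15, 16], and Chiang [6] extended the transformer result to polynomial precision. The word problem is $\mathsf{NC}^1$-complete [2]. So these models fail on it unless $\mathsf{TC}^0=\mathsf{NC}^1$ [14, 15]. Recent work, including the average-case analysis in [10] and the classification by Petty, Merrill and Sabharwal [17], still relies on this separation. Depth $O(\log n)$ suffices with sharp attention [14].

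**Bounds for finite or exact models.** Unconditional limits are known for unique-hard attention [20], fixed-precision softmax [13] and finite-precision diagonal recurrences [8, 18, 19]. They are also known for two-variable majority logic with regular predicates [3]. Heo et al. [11] give a Lie-algebraic obstruction to exact simulation. These results do not bound the size of models whose precision and parameters vary with $n$.

**Sensitivity bounds.** Hahn [9] shows that Lipschitz softmax transformers have margin $O(1/n)$ on sensitive functions. This does not rule out recognition, since parity is recognized with an inverse-polynomial margin [7].

**Communication bounds.** Chen, Peng and Wu [5] and Zubić et al. [21] prove unconditional multi-layer bounds for composing large function tables. The word problem needs only a constant number of bits per player, so their communication models cannot show that it is hard.

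### What is new

We prove unconditional lower bounds for the word problem at growing precision and at every constant depth. To our knowledge they are the first such bounds for either architecture, and they are tight in the models defined below.

The conditional results also cover arbitrarily sharp attention, which ours do not. Section 8 shows that extending our bound from head dimension $o(\log n)$ to $O(\log n)$ would give new circuit lower bounds.

## 2. Models and theorems

Throughout, $G$ is a nontrivial finite perfect group, so $G=[G,G]$. Choose $\lambda$ such that every element is a product of at most $\lambda/4$ commutators, and put
$$\kappa_k=\frac1{8|G|\lambda^{2k}}.$$
For $A_5$ we can take $\lambda=4$. Asymptotic constants may depend on $G$.

### Standard transformers

A *standard transformer* has fixed real weights and is evaluated in exact real arithmetic. It is built from:

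- a token embedding and arbitrary uniformly bounded positional encodings;
- softmax attention, which may be causal, anti-causal or unmasked, and may use rotary encodings, ALiBi or fixed sliding windows;
- affine maps, residual connections and locally Lipschitz activations, such as ReLU, GELU and SwiGLU;
- normalizations $u\mapsto u/\sqrt{\|u\|^2+\epsilon}$ with $\epsilon\ge0$.

The last position outputs a score for each element of $G$. The transformer is *correct with margin $\tau$* on $x$ if the score of $x_1\cdots x_n$ exceeds all others by at least $\tau$, and all normalization denominators are at least $\tau$. The second condition is automatic when $\epsilon\ge\tau^2$.

**Theorem 1.** Let $T$ be a standard transformer with head dimension at most $d$, and let $0<c<1/(d+2)$. The fraction of $x\in G^n$ on which $T$ is correct with margin $2^{-n^c}$ is at most
$$1/|G|+\exp(-\Omega(n^{1-c})).$$
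This remains true if the attention logits are multiplied by a length-dependent factor in $[0,n^c]$.

### Scan networks

The other theorems concern non-uniform models. A *scan network* on words of length $n\ge2$ has depth $L$, width $w\ge1$, radius $r\ge0$ and precision $p\ge\max(2,\log_2n)$. Its *size* is $s=wp$.

Position $i$ holds a *memory* $z_i^\ell$ from an arbitrary set, starting with $z_i^0=x_i$. Its *window* in layer $\ell$ is the tuple $(z_j^{\ell-1})_{|j-i|\le r}$. Layer $\ell$ has three steps.

1. Each position computes from its window a gate $a_i\in\mathbb C^w$ and an input $b_i\in\mathbb C^w$, with $\|a_i\|_\infty\le1$ and $\|b_i\|_\infty\le2^p$.
2. The layer performs the coordinatewise scan $h_0=0$, $h_i=a_i\odot h_{i-1}+b_i$.
3. Position $i$ receives *readings* of $h_{i-1}$ and $h_n$, accurate to $2^{-p}$ in each coordinate. It computes $z_i^\ell$ from these and its window.

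A layer may instead run from right to left. The output is a function of $z_n^L$. All local maps are arbitrary functions and may depend on $n$, $\ell$ and $i$. The model therefore includes Mamba, gated linear attention and complex diagonal recurrences, with short convolutions and feed-forward blocks of any size.

A *run* is a choice of readings. The network is *correct on $x$* if every run gives the right output. Its *accuracy* is the fraction of $x\in G^n$ on which it is correct.

Thus precision $p$ means that errors of size $2^{-p}$ do not matter. If a real-arithmetic model has margin $\tau$ and amplifies reading errors by at most $\Lambda$, any $p>\log_2(2\Lambda/\tau)$ meets this condition. Some condition of this kind is necessary, because one exact real sum can encode the whole word.

A scan network is *additive* if all gates are $1$ and all layers run from left to right. Put
$$M=\lfloor n/(2Lr+2)\rfloor .$$

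**Theorem 2.**

(a) An additive scan network has accuracy at most $1/|G|+2^{12Ls}e^{-\kappa_LM}$.

(b) Any scan network has accuracy at most $1/|G|+2^{Cs}e^{-\kappa_2\lfloor M^{1/L}\rfloor}$, where $C$ depends only on $G$.

(c) For $r=0$, the least size that achieves accuracy $1$ is $\Theta(n^{1/L}+\log n)$, uniformly in $L$.

In particular, at polylogarithmic size and radius $0$, the optimal depth is $\Theta(\log n/\log\log n)$.

### Attention networks

An *attention network* is defined in the same way, with the scan replaced by $H$ heads. For each head, position $i$ computes from its window a query and a key $q_i,k_i\in\mathbb R^d$ of Euclidean norm at most $\sqrt B$, where $B\ge1$. It also computes a value $v_i\in[-2^p,2^p]$. It then reads, to within $2^{-p}$,
$$y_i=\frac{\sum_{j\in U_i}e^{\langle q_i,k_j\rangle}v_j}{\sum_{j\in U_i}e^{\langle q_i,k_j\rangle}}.$$
The mask $U_i$ consists of all positions, or is given by one of $j<i$, $j\le i$, $j>i$, $j\ge i$. An empty mask gives $y_i=0$. A vector-valued head counts as one head per coordinate.

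**Theorem 3.** Fix $\varepsilon>0$. Attention networks with
$$d=o(\log n),\qquad B,p=O(\log n),\qquad H(r+1)\le n^{1-\varepsilon}$$
need depth $\Omega(\log n)$ to reach accuracy $2/|G|$. Depth $O(\log n)$ suffices for accuracy $1$, with $d=B=1$, $H=2|G|$, $r=0$ and $p=O(\log n)$.

Deciding whether the product is the identity already gives accuracy $2/|G|$. So the lower bounds also apply to that language.

### All regular languages

A finite monoid is *solvable* if every group contained in it is solvable.

**Theorem 4.** Let $\mathcal L$ be a regular language.

(a) If its syntactic monoid is solvable, then $\mathcal L$ is recognized by scan networks of constant depth, radius $0$ and size $O(\log n)$.

(b) Otherwise, for each fixed $L$, depth-$L$ scan networks for $\mathcal L$ need size $\Omega((n/(r+1))^{1/L})$ for infinitely many $n$. Size $O(n^{1/L})$ suffices, with $r=0$.

The simulations in Section 6 work layer by layer. Theorems 2(b) and 4(b) therefore also give lower bounds for hybrids of diagonal recurrences, bounded-logit softmax attention and the hard attention of [4].

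**Other non-solvable groups.** Let $G'$ be finite and non-solvable, and let $G$ be the last term of its derived series. Write $x_i=y_it_i$, with $y_i\in G$ and $t_i$ a coset representative, and condition on all the $t_i$. The product is then a product of fixed conjugates of the $y_i$, followed by $t_1\cdots t_n$. The local maps absorb these relabelings. So the accuracy upper bounds hold for $G'$ with the same baseline $1/|G|$. For $S_5$ this baseline is $1/60$, which is attained by computing only the sign.

## 3. The mixing lemma

Call a random element of $G$ *spread* if it takes each value with probability at least $1/(2|G|)$. Write $\Gamma^{(j)}$ for the derived series of a group $\Gamma$, with $\Gamma^{(0)}=\Gamma$.

**Lemma 5.** Let $\Gamma^{(k)}=1$, and let $\Gamma$ act on the right on a measure space $(\Omega,\mu)$ by measure-preserving bijections. Let $(g_t,\gamma_t)$, for $1\le t\le m$, be independent, finitely supported random elements of $G\times\Gamma$, with each $g_t$ spread. Let $u$ be independent of them and uniform on a set $U$ with $0<\mu(U)<\infty$.

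Put $\pi=g_1\cdots g_m$ and $\sigma=u\gamma_1\cdots\gamma_m$. Then for every $a\in G$ and every measurable $E\subseteq\Omega$,
$$\left|\Pr[\pi=a,\ \sigma\in E]-\frac{\Pr[\sigma\in E]}{|G|}\right|\le\sqrt{\frac{\mu(E)}{\mu(U)}}\;e^{-\kappa_km}.$$

Within each pair, $\gamma_t$ may depend on $g_t$ in any way. The proof combines nested commutators, as in Barrington's theorem [2], with the displacement estimate familiar from Kazhdan constants.

*Proof.* Give $G$ counting measure. The group $G\times\Gamma$ acts unitarily on the right on $L^2(G\times\Omega)$ by
$$(F\cdot(g,\gamma))(a,\omega)=F(ag^{-1},\omega\gamma^{-1}).$$
Let $V$ be the subspace of functions with $\sum_aF(a,\omega)=0$ for almost all $\omega$. The orthogonal projection $\Pi$ onto $V$ subtracts the mean over $a$, and it commutes with the action.

We first show that, for a random pair $(g,\gamma)$ with $g$ spread,
$$\|\mathbb E\,F\cdot(g,\gamma)\|\le e^{-\kappa_k}\|F\|\qquad\text{for all }F\in V.\tag{1}$$
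Take $\|F\|=1$ and put $F'=\mathbb E\,F\cdot(g,\gamma)$. Then
$$\delta:=1-\|F'\|^2=\mathbb E\,\|F\cdot(g,\gamma)-F'\|^2.$$
Since $g$ is spread, for each $a\in G$ there is $\theta_a\in\Gamma$ with $\|F\cdot(a,\theta_a)-F'\|^2\le2|G|\delta$.

For $h\in G\times\Gamma$, define $\rho(h)=\|F\cdot h-F\|$. Unitarity gives $\rho(h^{-1})=\rho(h)$ and $\rho(hh')\le\rho(h)+\rho(h')$. It also gives
$$\rho(a,\theta_a\theta_1^{-1})=\|F\cdot(a,\theta_a)-F\cdot(1,\theta_1)\|\le\sqrt{8|G|\delta}.$$

We claim that for every $j\ge0$ and $a\in G$ there is $\theta\in\Gamma^{(j)}$ with
$$\rho(a,\theta)\le\lambda^j\sqrt{8|G|\delta}.$$
We have just proved this for $j=0$. For the inductive step, write $a$ as a product of at most $\lambda/4$ commutators. Replace each argument of each commutator by its pair from stage $j$. The resulting word has length at most $\lambda$. Its first coordinate is $a$, and its second lies in $\Gamma^{(j+1)}$. This proves the claim.

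At $j=k$ the second coordinate is trivial, so $\rho(a,1)^2\le8|G|\lambda^{2k}\delta$ for every $a$. But $F\in V$, so the average of $F\cdot(a,1)$ over $a$ is zero. The average of $\rho(a,1)^2$ is therefore $2$. Hence $\delta\ge2\kappa_k$, and $\|F'\|=\sqrt{1-\delta}\le e^{-\kappa_k}$. This proves (1).

Let $F_t$ be the density of $(g_1\cdots g_t,\ u\gamma_1\cdots\gamma_t)$. By independence, $F_t=\mathbb E\,F_{t-1}\cdot(g_t,\gamma_t)$. Since $\|F_0\|=\mu(U)^{-1/2}$, inequality (1) gives
$$\|\Pi F_m\|\le\mu(U)^{-1/2}e^{-\kappa_km}.$$
The quantity to be bounded is $|\int_E(\Pi F_m)(a,\omega)\,d\mu(\omega)|$. Apply Cauchy–Schwarz. ∎

## 4. Additive networks: proof of Theorem 2(a)

### Cells

Both lower bounds use the following setup. They are trivial when $M=0$, so assume $M\ge1$.

Given $1\le N\le M$, put $c_t=t(2Lr+2)$ for $0\le t<N$, and put $c_N=n$. *Cell $t$* is the interval $(c_{t-1},c_t]$, and its *live position* is $c_{t-1}+Lr+1$. Every live position is at distance more than $Lr$ from every $c_t$.

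Fix the letters at all other positions arbitrarily. We prove the bounds for each such fixing. The live letters $X_1,\dots,X_N$ are independent and uniform. The product $g_t$ of cell $t$ is a bijective function of $X_t$, and the required output is $\pi=g_1\cdots g_N$.

It suffices to construct one run for each input and bound the probability that this run outputs $\pi$.

### The run

Take $N=M$. In each layer, round the real and imaginary parts of each $b_i$ toward zero to multiples of $2^{-2p-1}$. Use the exact sums of the rounded inputs as readings. Since $n\le2^p$, their errors are below $2^{-p}$, so this is a run.

In units of $2^{-2p-1}$, these sums lie in $A=\mathbb Z^{2w}$. Let $P_c^\ell\in A$ be the sum through position $c$ in layer $\ell$, and let $Z^\ell=P_n^\ell$. Each coordinate has absolute value at most $2^{4p+1}$. Hence $Z=(Z^1,\dots,Z^L)$ takes at most $2^{12Ls}$ values.

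**Claim.** For any $c$ and $i$, the memory $z_i^\ell$ is determined by $P_c^{\le\ell}$, $Z^{\le\ell}$ and the letters within distance $\ell r$ of the interval with endpoints $c$ and $i$.

The claim is clear for $\ell=0$. For $\ell\ge1$, the memory $z_i^\ell$ depends on its window, on $Z^\ell$ and on $P_{i-1}^\ell$. The difference $P_{i-1}^\ell-P_c^\ell$ depends only on the windows of positions between $c$ and $i$. Apply the inductive hypothesis to the memories in these windows.

Taking $c=i=n$ shows that the output is a function $\mathrm{out}(Z)$. Applying the claim with $c=c_{t-1}$ to the windows in cell $t$ gives
$$P_{c_t}^\ell=P_{c_{t-1}}^\ell+f_{t,\ell}\bigl(X_t,\ P_{c_{t-1}}^{<\ell},\ Z^{<\ell}\bigr)\tag{2}$$
for some functions $f_{t,\ell}$. Extend them by zero to arguments that never occur.

### A solvable group

Let $\Gamma$ be the group of all permutations of $A^L$ of the form
$$(P^\ell)_{\ell\le L}\longmapsto\bigl(P^\ell+f_\ell(P^{<\ell})\bigr)_{\ell\le L}.$$
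Let $\Gamma_j$ be the subgroup fixing the first $j$ components. On $\Gamma_{j-1}$, taking $f_j$ is a homomorphism to an abelian group, with kernel $\Gamma_j$. So $\Gamma^{(j)}\subseteq\Gamma_j$, and $\Gamma^{(L)}=1$.

The updates (2) depend on $Z$, which depends on the whole input. We remove this dependence by guessing $Z$. For each possible value $\zeta$, let $\gamma_t^\zeta\in\Gamma$ be the update (2) with $\zeta$ in place of $Z$. It depends only on $X_t$. Put $\sigma^\zeta=0\cdot\gamma_1^\zeta\cdots\gamma_M^\zeta$. Then
$$Z=\zeta\iff\sigma^\zeta=\zeta .$$
The forward implication is (2). For the converse, suppose $Z\ne\zeta$, and let $\ell$ be the first component where they differ. The first $\ell$ components of the guessed computation use only correct guesses. Its $\ell$-th component therefore ends at $Z^\ell\ne\zeta^\ell$.

Apply Lemma 5 with counting measure on $A^L$, $U=\{0\}$ and $E=\{\zeta\}$:
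$$\Pr[\pi=\mathrm{out}(Z)]=\sum_\zeta\Pr[\pi=\mathrm{out}(\zeta),\ \sigma^\zeta=\zeta]\le\sum_\zeta\left(\frac{\Pr[Z=\zeta]}{|G|}+e^{-\kappa_LM}\right).$$
The right side is at most $1/|G|+2^{12Ls}e^{-\kappa_LM}$. ∎

## 5. Gated networks: proof of Theorem 2(b)

Gates contract the state space, so Lemma 5 does not apply to the states directly. We instead let the affine group act on itself, and treat one layer at a time on blocks of growing length. Summarizing a block by an affine map is standard and is also used in [21]. The additional ingredient here is that diagonal invertible affine maps form a solvable group.

Put $m=\lfloor M^{1/L}\rfloor$. The bound is trivial for $m\le1$, so assume $m\ge2$. Use $N=m^L$ cells.

### Blocks

Arrange the cells as the leaves of a complete $m$-ary tree. A *block* $I$ of level $\ell$ consists of the $m^\ell$ cells below a node. Let $X_I$ be its live letters and $\pi_I$ the product of its cells.

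Let $J_I$ be the interval from the first to the last live position of $I$, extended by $\ell r$ on both sides. It lies within the cells of $I$ and does not contain $n$.

### The affine group

Let $\Gamma=\mathrm{Aff}(\mathbb C)^w$, with composition as the product. In each coordinate, $(\alpha,\beta)$ denotes the map $h\mapsto\alpha h+\beta$, where $\alpha\ne0$. We have $\Gamma^{(2)}=1$.

Right multiplication is $(\alpha,\beta)\circ(a,b)=(\alpha a,\alpha b+\beta)$. It preserves the measure $|\alpha|^{-2}\,d\alpha\,d\beta$, where $d\alpha$ and $d\beta$ are planar Lebesgue measure. Let $\mu$ be the product of these measures over the $w$ coordinates.

Put $\eta=2^{-4p-4}$ and define
$$U=\{1-\eta\le|\alpha|\le1,\ |\arg\alpha|\le\eta,\ |\beta|\le\eta\}^w,$$
$$W=\{\eta^{n+1}\le|\alpha|\le1,\ |\beta|\le2^{2p}+1\}^w.$$
Each factor of $U$ has measure at least $\eta^4$. Each factor of $W$ has measure
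$$2\pi^2(n+1)\ln(1/\eta)(2^{2p}+1)^2=2^{O(p)}.$$
So $\sqrt{\mu(W)/\mu(U)}\le2^{C_0s}$ for an absolute constant $C_0$.

### A randomized run

Suppose the run has been constructed through layer $\ell-1$. We describe a left-to-right layer $\ell$. The other direction is its mirror image.

Replace every gate coordinate of modulus less than $\eta$ by $\eta$. Each position now defines an element of $\Gamma$. For each level-$\ell$ block $I$, let $\gamma_I$ be the composite of these maps over $J_I$.

Draw $u_I$ independently and uniformly from $U$. Then $u_I\circ\gamma_I\in W$. Round the real and imaginary parts of its coefficients toward zero to multiples of $\eta/2$. Call the resulting affine map the *summary* $\sigma_I$. There are finitely many possible summaries.

To produce the reading of $h_j$, run the modified scan over $[1,j]$, replacing each whole interval $J_I\subseteq[1,j]$ by the single map $\sigma_I$.

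We check that these readings are valid. The true states and the offsets of the $\gamma_I$ have modulus at most $n2^p\le2^{2p}$. At a true state, changing one gate causes error at most $2\eta2^{2p}$. Replacing $\gamma_I$ by $\sigma_I$ changes the slope by at most $3\eta$ and the offset by at most $2\eta2^{2p}+2\eta$. It therefore causes error at most $7\eta2^{2p}$. All the maps are $1$-Lipschitz, so the total error is at most $9n\eta2^{2p}<2^{-p}$.

### Conditional independence

Let $\Sigma_\ell$ be the list of all summaries of level at most $\ell$. Conditional on any value of $\Sigma_\ell$, the following hold for the level-$\ell$ blocks.

1. The memory $z_i^\ell$ is a function of $X_I$ if $i\in J_I$. It is constant if $i$ lies in no $J_I$.
2. The variables $X_I$ are independent.

Both statements are clear for $\ell=0$. Assume them for $\ell-1$ and fix $\Sigma_{\ell-1}$.

The window of a position in layer $\ell$ depends only on the live letters of the level-$(\ell-1)$ block containing that position. Outside the level-$\ell$ intervals $J_I$, the window is constant. The readings at $i$ use only constant maps, summaries and, when $i\in J_I$, maps inside $J_I$. This proves statement 1.

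The pairs $(X_I,u_I)$ are independent, and $\sigma_I$ is a function of $(X_I,u_I)$. Conditioning on all the $\sigma_I$ therefore preserves independence, which proves statement 2. It also shows that the law of $X_I$ given $\Sigma_\ell$ is its law given $\Sigma_{\ell-1}$ and $\sigma_I$.

### The products remain nearly uniform

For a level-$\ell$ block $I$, define
$$\Delta_I=\max_{a\in G}\left|\Pr[\pi_I=a\mid\Sigma_\ell]-\frac1{|G|}\right|.$$
Call $I$ *good* if $\Delta_I\le1/(2|G|)$, and *bad* otherwise. All level-$0$ blocks are good.

Fix a value of $\Sigma_{\ell-1}$ for which all $m$ children of $I$ are good. Cut $J_I$ at the boundaries between the children. Let $\gamma_1,\dots,\gamma_m$ be the composites over the pieces, and let $\pi_1,\dots,\pi_m$ be the products of the children. The pairs $(\pi_t,\gamma_t)$ are independent, and each $\pi_t$ is spread.

In a left-to-right layer, $u_I\circ\gamma_I=u_I\circ\gamma_m\circ\cdots\circ\gamma_1$. We apply Lemma 5 to the pairs $(\pi_t^{-1},\gamma_t)$ in the order $t=m,\dots,1$. Their first coordinates multiply to $\pi_I^{-1}$. In a right-to-left layer, we apply it to $(\pi_t,\gamma_t)$ in the order $t=1,\dots,m$.

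In either case, for each $a\in G$,
$$\sum_\sigma\left|\Pr[\pi_I=a,\ \sigma_I=\sigma]-\frac{\Pr[\sigma_I=\sigma]}{|G|}\right|\le2\cdot2^{C_0s}e^{-\kappa_2m}.$$
To obtain this, separate the positive and negative differences. For each sign, take $E$ to be the subset of $W$ that rounds to the corresponding summaries.

Summing over $a$ shows that, whenever all children of $I$ are good,
$$\mathbb E[\Delta_I\mid\Sigma_{\ell-1}]\le\xi:=2|G|\,2^{C_0s}e^{-\kappa_2m}.$$
By Markov's inequality, the probability that $I$ is bad while all its children are good is at most $2|G|\xi$.

If any block is bad, then some bad block has only good children. There are at most $n$ blocks of positive level. Hence
$$\mathbb E\,\Delta_{\rm root}\le\xi+2|G|n\xi .$$

Position $n$ lies outside $J_{\rm root}$, so the output is a function of $\Sigma_L$. It equals $\pi$ with probability at most $1/|G|+\mathbb E\,\Delta_{\rm root}$. Since $n\le2^s$, the bound follows. ∎

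## 6. From attention to scans

We say that one network *simulates* another if each of its runs produces a run of the other with the same output. Simulation cannot decrease accuracy.

The next lemma uses polynomial approximation of attention, as in Alman and Song [1].

**Lemma 6.** Put $D=\lceil8B\rceil+2p$ and $R=\binom{D+d}{d}$. An attention layer is simulated by one additive layer with the same radius and size $O(HR(D+d))$.

*Proof.* Define $\phi(u)=(u^\nu/\sqrt{\nu!})_{|\nu|\le D}\in\mathbb R^R$, where $\nu$ ranges over multi-indices. Then
$$\langle\phi(q),\phi(k)\rangle=\sum_{t\le D}\frac{\langle q,k\rangle^t}{t!},\qquad\|\phi(q)\|,\|\phi(k)\|\le e^{B/2}.$$
Put $\theta=2^{-2p-3}$. By Taylor's theorem, this sum approximates $e^{\langle q,k\rangle}$ with relative error at most
$$e^{2B}\frac{B^{D+1}}{(D+1)!}\le e^{2B-D}\le\theta .$$

For each head, scan the vectors $\phi(k_j)$ and $v_j\phi(k_j)$ at precision $p'$. The total width is $2HR$. From the real parts of its readings and its own input, position $i$ obtains the sums over $U_i$ to within $2^{1-p'}$ per coordinate. It takes their inner products with $\phi(q_i)$.

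Choose $p'=O(D+d)$ so that the inputs are bounded by $2^{p'}$ and
$$2^{1-p'}\sqrt R\,e^{B/2}\le\theta e^{-B}.$$
For a nonempty mask, the true softmax denominator $S$ is at least $e^{-B}$. The computed denominator therefore has error at most $2\theta S$, and the computed numerator has error at most $2\theta2^pS$. Their ratio differs from $y_i$ by at most $8\theta2^p=2^{-p}$. ∎

### The lower bound in Theorem 3

Here $D=O(\log n)$ and $d=o(\log n)$, so
$$R\le\bigl(e(D+d)/d\bigr)^d=n^{o(1)}.$$
The simulating network has $s(r+1)\le n^{1-\varepsilon+o(1)}$. By Theorem 2(a), accuracy $2/|G|$ forces $\kappa_LM=O(Ls)$. Since $M\ge n/(2L(r+1))-1$, we obtain $L^2\lambda^{2L}\ge n^{\varepsilon-o(1)}$. Thus $L=\Omega(\log n)$. ∎

### Proof of Theorem 1

Put $\tau=2^{-n^c}$. Replace each normalization denominator by its maximum with $\tau$. This changes nothing on words where $T$ is correct with margin $\tau$, and it makes each normalization $(2/\tau)$-Lipschitz.

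Now allow every attention output to be perturbed by at most $2^{-p}$. All activations remain bounded by a constant. Indeed, normalized vectors have norm at most $1$, attention outputs are averages, and the remaining operations are rotations or fixed continuous maps. Including the scaling of the logits, we may take $B=O(n^c)$.

Softmax is $2$-Lipschitz from $\ell_\infty$ to $\ell_1$. So each of the constantly many operations of $T$ is $2^{O(n^c)}$-Lipschitz in the maximum norm over positions. For a suitable $p=O(n^c)$, the perturbations change each final score by less than $\tau/2$.

A sliding-window head can be computed from the window. An ALiBi head with fixed slope $\alpha>0$ gives total weight $O(e^{2B-\alpha r})$ to positions at distance more than $r$. It can therefore be computed to within $2^{-p}$ from a window of radius $r=O(n^c)$. All other heads are of the type in Lemma 6.

We obtain an additive network that is correct wherever $T$ is correct with margin $\tau$. It has constant depth, $s=O(n^{c(d+1)})$ and $M=\Omega(n^{1-c})$. Since $c(d+1)<1-c$, Theorem 2(a) gives the result. ∎

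### Hard attention and quantized keys

If the keys come from a small set, no bound on the logits is needed.

**Lemma 7.** Consider a layer of $H$ heads, each with at most $K$ possible keys and an arbitrary score function. Softmax and average-hard heads are simulated by one additive layer of size $O(HKp)$. Unique-hard heads, with leftmost or rightmost tie-breaking, are simulated by at most two scan layers of that size.

*Proof.* In the first case, scan the count and the sum of values for each key, at precision $p+1$. Rounding recovers the counts over $U_i$ exactly. The output is a weighted total of the value sums divided by the same weighted total of the counts. Restricting to keys of positive count gives error at most $2^{-p}$.

For rightmost tie-breaking, store the index and value of the last occurrence of each key, using gate $0$ to overwrite. The last occurrence in a prefix mask is obtained from $h_{i-1}$ and position $i$ itself. For the other masks it is obtained from $h_n$, provided its index lies in the mask. These data determine the selected value. Leftmost tie-breaking uses a right-to-left layer. ∎

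A fixed transformer in the model of [4] has finitely many activation vectors, so Lemma 7 applies to it with constant $K$.

## 7. Upper bounds and the dichotomy

The constructions in this section use the unrestricted local maps of our models.

### The upper bound in Theorem 3

Uniform attention gives each position the total count and the prefix count of every letter. Let $g$ be a most frequent non-identity letter, with ties broken by a fixed rule. Let $k$ be its total count, and let $k_i$ be its count before position $i$. Set
$$x_i'=\begin{cases}1&\text{if }x_i=g,\\ g^{k_i}x_ig^{-k_i}&\text{otherwise.}\end{cases}$$
Induction on prefixes gives $x_1\cdots x_n=x_1'\cdots x_n'\,g^k$. Position $n$ records $g^k$, and the next layer repeats the step on $x'$.

Each layer removes at least a $1/|G|$ fraction of the non-identity letters. After more than $|G|\ln n$ layers none remain, and position $n$ knows the product. ∎

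### Proof of Theorem 2(c)

The lower bound follows from Theorem 2(b) and $s\ge\log_2n$.

The upper bound holds for any finite monoid $Q$. Encode its elements as $0,\dots,|Q|-1$. Put $m=\lceil n^{1/L}\rceil$, and in layer $\ell$ divide the positions into consecutive intervals of length $m^\ell$. The last interval may be shorter.

Inductively, the last position of each subinterval from layer $\ell-1$ knows the product of that subinterval. For the $t$-th subinterval of an interval, where $0\le t<m$, this position inputs the code of that product times $|Q|^t$. All other inputs are $0$. The gate is $0$ at the start of each interval and $1$ elsewhere.

The last position of an interval recovers its integer state by rounding, decodes the subproducts and multiplies them. This uses width $1$ and precision $O(m+\log n)$. ∎

### Proof of Theorem 4

Part (a) is the standard use of the Krohn–Rhodes theorem, as in [14]. That theorem [12] says that an automaton with a solvable transition monoid is simulated by a cascade of cyclic counters and two-state identity-reset automata. Each component reads the current letter and the previous states of earlier components. A counter is a scan with gate $1$, and an identity-reset automaton is a scan with gates in $\{0,1\}$. Each needs one layer of size $O(\log n)$.

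The upper bound in (b) is the construction just given. For the lower bound, note that a non-solvable syntactic monoid contains a nontrivial perfect group $G$.

We first represent the elements of $G$ by words of a common length. Choose nonempty words $v_a$ representing the elements $a\in G$. Let $e$ be a positive multiple of both $|G|$ and $|v_1|$. The word $v_av_bv_a^{e-1}v_b^{e-1}$ represents a commutator, and its length is divisible by $|v_1|$. Every element of $G$ is represented by a product of such words. Padding with copies of $v_1$ gives representatives $u_a$ of equal length.

By the definition of the syntactic monoid, there are words $y,z$ such that membership of
$$y\,u_{x_1}\cdots u_{x_k}\,z$$
in $\mathcal L$ is a nonconstant function $f$ of $x_1\cdots x_k$.

A network for $\mathcal L$ on these words yields a network on $G^k$ with the same depth, width and radius, and precision $p+O(1)$. Position $t$ holds the memories of the segment $u_{x_t}$, and the end positions also hold those of $y$ and $z$. Each position supplies the composite affine map of its segment. From its reading it reconstructs the readings inside the segment. Errors do not increase, because the gates have modulus at most $1$.

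Finally, output a fixed element of $G$ on which $f$ takes the computed value. This has accuracy $2/|G|$. Since the original length is $n=\Theta(k)$, Theorem 2(b) gives the lower bound. ∎

## 8. Further consequences and limits

Call a scan network *causal* if all layers run from left to right, windows look only to the left, and readings of $h_n$ are unused. Lemma 6 turns causal attention layers into causal scans.

**Corollary 8.** For causal networks, the lower bounds in Theorems 2 and 3 hold even with an unlimited chain of thought after the input. The parameters, including $B$ and $p$, are measured against the input length $n$.

*Proof.* Let position $n$ remember all its windows and readings. It can then compute a valid continuation of the run on the generated tokens, because errors in the scan states never increase. The final answer is thus a function of its memory and can be absorbed into the output map. The error estimates in Lemma 6 do not depend on the number of positions, so they also cover generated tokens. ∎

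A similar observation is made for function composition in [21].

Petty, Merrill and Sabharwal [17] ask whether log-precision softmax transformers solve the word problem of every solvable monoid. For causal standard transformers with the margin of Theorem 1, the answer is no. The counterexample is the flip-flop monoid $\{1,a,b\}$, in which the product of a word is its last non-identity letter.

**Proposition 9.** A causal additive network that solves the flip-flop word problem on all words of length $n$ satisfies $12Ls\ge M$.

*Proof.* Use the run in Section 4, with all non-live letters equal to $1$. By causality, the updates (2) do not depend on $Z$. Take the live letters from $\{a,b\}$.

The vector $P_{c_t}$ determines $X_t$, because continuing with identity letters must produce the output $X_t$. Since the update is invertible, $P_{c_t}$ also determines $P_{c_{t-1}}$. So $Z$ determines all $M$ live letters, and $2^M\le2^{12Ls}$. ∎

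The next proposition explains the restriction on head dimension in Theorem 3. It is a version of the circuit barrier discussed in [5, 9].

**Proposition 10.** Constant-depth circuits with arbitrary symmetric gates and $n\,\mathrm{polylog}\,n$ wires can be evaluated by constant-depth attention networks with $d,B,p=O(\log n)$, $r=0$ and $H=\mathrm{polylog}\,n$.

*Proof.* Assign each input bit, gate and wire to a position and to one of $\mathrm{polylog}\,n$ slots there. Keep the input bits at their own positions, and put the output gate at position $n$.

Choose unit vectors $e_1,\dots,e_n$ in dimension $O(\log n)$ with pairwise inner products at most $1/2$. Normalized random sign vectors have this property with positive probability. Use $\sqrt B e_i$ as the address of position $i$. For $B$ a large multiple of $\log n$, a query averages the values whose keys match its address, with any prescribed inverse-polynomial error, provided there is a match.

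Use one head for each pair of slots. In one layer, each wire reads its source. In the next, each wire uses its destination as its key, irrelevant keys are zero, and each gate queries its own address. The number of matches is known in advance, so each gate recovers the number of its inputs that equal $1$. Two layers therefore evaluate one level of the circuit. ∎

Extending Theorem 3 to all $d=O(\log n)$ would thus show that the word problem has no such circuits. To our knowledge this is open.

**What is not proved.** We do not separate $\mathsf{TC}^0$ from $\mathsf{NC}^1$. We do not cover average-hard attention with unrestricted keys, logits of arbitrary polynomial size, or computations that rely on particular rounding errors. The bounds are asymptotic, and at practical head dimensions Theorem 1 applies only to extremely long inputs.
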